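\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\Sg}{\Sigma}

\begin{document}

\title[Classification and complexity on open 3-manifolds]{Tight Contact Structures on Open 3-Manifolds: Classification and Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all tight contact structures on $T^2\times[0,\infty)$, $T^2\times\R$ and $S^1\times\R^2$ up to proper isotopy. This answers both questions left open by Tripp. Besides slopes and signs, the classification involves a new invariant, a system of disjoint lines in the plane. We then apply this invariant to ends of arbitrary genus. Let $V$ be the interior of a compact $3$-manifold with a boundary component of nonzero genus. If $V$ carries one tight contact structure, then classifying its tight contact structures is at least as hard as classifying all countable groups. In particular, contactomorphism on $V$ is not a Borel relation.
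\end{abstract}

\maketitle

\section{Introduction}

Eliashberg showed that $\R^3$ has only one tight contact structure \cite{El2}, while $S^1\times\R^2$ has uncountably many \cite{El1}. Building on the work of Giroux and Honda on compact solid and thickened tori \cite{Gi2,Ho1}, Tripp began a systematic study of the open case \cite{Tr}. He introduced the slope and the division number at infinity and used them to classify many tight toric ends. He also found uncountably many tight contact structures on the interior of every compact irreducible $3$-manifold with a boundary component of nonzero genus. His classification stops where extra dividing curves cannot be removed. He asked when two toric ends with infinite division number are properly isotopic, and how the factorizations of $T^2\times\R$ are related when no convex torus has just two dividing curves \cite[Questions 4.10 and 5.3]{Tr}. As far as we know, no complete classification has been given in the presence of an end of nonzero genus.

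In this paper, we complete the classification on Tripp's three manifolds. A \emph{line system} in the plane is a nonempty, locally finite family of disjoint, properly embedded lines, with alternating signs on the complementary regions.

\begin{thm}\label{thm:class}
A tight contact structure on $T^2\times[0,\infty)$ with a given convex boundary, on $T^2\times\R$, or on $S^1\times\R^2$ is determined up to proper isotopy by
\begin{enumerate}
\item the interval of slopes of its convex tori,
\item a sequence of signs, up to shuffling, and
\item a line system at each attained end of the interval, with one region marked when the adjacent block of signs is constant.
\end{enumerate}
These data are invariants, and all of them occur.
\end{thm}

The precise statements, including the degenerate cases, are Theorems~\ref{thm:toric} and~\ref{thm:solid}. For example, each line system in $\R^2$ is the dividing set of a tight $S^1$-invariant contact structure on $S^1\times\R^2$. Two such structures are properly isotopic exactly when the line systems are diffeomorphic, preserving orientation and signs. Tripp's questions are answered in Corollaries~\ref{cor:q1} and~\ref{cor:q2}.

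The lines around one region can form any countable linear order. In the second half of the paper, we show that this information can be stored in an end of any nonzero genus. Let $\mathrm{LO}$ be the compact space of linear orders on $\N$.

\begin{thm}\label{thm:complex}
Let $V$ be the interior of a compact, connected $3$-manifold $M$ with a boundary component of nonzero genus. Suppose that $V$ carries a tight contact structure. Then there is a continuous map $\CL\mapsto\xi_\CL$ from $\mathrm{LO}$ to the space of tight contact structures on $M$, with the $C^\infty$ topology, for which the following are equivalent:
\begin{enumerate}
\item $\CL$ and $\CL'$ are isomorphic orders.
\item $\xi_\CL|_V$ and $\xi_{\CL'}|_V$ are properly isotopic.
\item $\xi_\CL|_V$ and $\xi_{\CL'}|_V$ are contactomorphic.
\end{enumerate}
There is also such a map to the overtwisted contact structures that are tight near $\partial M$.
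\end{thm}

The hypothesis holds whenever $M$ is irreducible \cite{Tr}. Friedman and Stanley proved that isomorphism of countable groups, graphs, or any other countable structures reduces to isomorphism on $\mathrm{LO}$ by a Borel map, and that the latter relation is not Borel \cite{FS}. This gives the following.

\begin{cor}\label{cor:borel}
For $V$ as in Theorem~\ref{thm:complex}, isomorphism of countable groups is Borel reducible to contactomorphism of tight contact structures on $V$, and also to proper isotopy. Neither relation is Borel. Hence no Borel assignment of real numbers, sequences of real numbers, or countable sets of real numbers is a complete invariant.
\end{cor}

So no numerical refinement of the slope at infinity can classify these structures. The examples are quite regular: they are interiors of smooth compact domains in one given contact manifold, and they can be taken to be solid tori in standard $\R^3$. For ends of higher genus we prove only this lower bound on complexity, and not a classification.

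The signs in Theorem~\ref{thm:class} extend Tripp's invariants, and line systems refine his stable disk equivalence. The capping argument in Section~\ref{sec:inv} is due to Honda \cite{Ho2}. Li and Zhang counted the tight structures on a compact solid torus with any number of dividing curves \cite{LZ}. The marked region explains their formula, and we detect it by a different method. A related role for blocks of constant sign appears in \cite{EMM}. Systems of lines in the plane go back to Kaplan's work on foliations \cite{Ka}. Borel reducibility has been applied to the topological classification of open manifolds in \cite{BS,IW}. In Theorem~\ref{thm:complex} the manifold is fixed and tame.

\section{Background and Conventions}\label{sec:back}

Manifolds are oriented, and contact structures are positive and cooriented. Two contact structures are \emph{properly isotopic} if they are related by a diffeomorphism that is isotopic to the identity relative to the boundary. We use convex surface theory as in \cite{Gi1,Ho1,Ho3}, in particular Giroux flexibility and Legendrian realization.

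\subsection{Gluing}

A \emph{layer} is a tight $T^2\times[0,1]$ with convex boundary. All tori are essential in a product $T^2\times J$, or parallel to the boundary or the end of a solid torus. In the second case we call the solid torus they bound \emph{concentric}. The first homology of these tori is identified with $\Z^2$. The \emph{labels} of a convex torus are the components of the complement of its dividing set. They are cyclically ordered and have alternating signs.

An \emph{isomorphism} $(K,\xi)\to(K',\xi')$ consists of a diffeomorphism $\phi$, respecting the identification with $\Z^2$ and the order of the two sides, and a compactly supported deformation of $\phi_*\xi$ to $\xi'$ that keeps the boundary convex. It induces a bijection of boundary labels.

The identifications of two convex tori that respect $\Z^2$ and induce a given bijection of labels form a connected set. Hence, by flexibility, isomorphisms of pieces can be glued whenever they agree on labels. This also works for a locally finite decomposition, because each adjustment is supported near one torus. A diffeomorphism of $\Sg\times[0,\infty)$ fixing the boundary is isotopic to the identity relative to the boundary, as one sees by conjugating it with dilations. Thus, on the manifolds of Theorem~\ref{thm:class}, proper isotopy is the same as isomorphism fixing the boundary labels.

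\begin{lemma}\label{lem:gray}
Let $\xi_s$ be a path of contact structures, constant near the boundary. Suppose that a locally finite family of disjoint closed surfaces cuts the manifold into compact pieces, and that each surface is convex for every $s$. Then $\xi_0$ and $\xi_1$ are properly isotopic.
\end{lemma}

\begin{proof}
By flexibility with a parameter, an isotopy supported in thin disjoint neighborhoods of the surfaces makes $\xi_s$ constant near them. Apply Gray's theorem to each compact piece.
\end{proof}

\subsection{Invariant contact structures}

An invariant contact form on $F\times S^1$ or $F\times\R$ can be written $u\,dt+\beta$, where $u$ and $\beta$ live on the surface $F$. Its \emph{dividing set} is $\Gamma=\{u=0\}$, and the regions of $F\setminus\Gamma$ carry the sign of $u$. We use the following facts \cite{Lu,Gi1,Gi3}.

\begin{enumerate}
\item[(I1)] Every nonempty, properly embedded $1$-manifold with alternating signs is a dividing set. A form given over a compact subsurface extends with any prescribed extension of its dividing set that meets every complementary component.
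\item[(I2)] Two forms with the same signed dividing set can be rescaled to have the same $u$. The segment between them then consists of contact forms. If a closed curve $\gamma$ meets $\Gamma$ transversely and nontrivially, then $\gamma\times S^1$ is convex, its dividing curves are fibers, and its labels correspond to the points of $\gamma\cap\Gamma$.
\item[(I3)] If $\Gamma$ is disconnected and one component bounds a disk, the structure is overtwisted. If the universal cover of the interior of $F$ is $\R^2$ and the lift of $\Gamma$ contains no circle, the structure is universally tight. The second statement also holds for a locally free circle action with quotient orbifold $F$.
\end{enumerate}

\subsection{Layers and solid tori}

Let $\alpha_0=\sin\theta\,dx+\cos\theta\,dy$ on $T^2\times\R$. Its kernel meets the torus at level $\theta$ in the direction $(\cos\theta,-\sin\theta)$. Call the angle $\theta$ \emph{rational} if this direction contains a primitive vector $v_\theta\in\Z^2$. A \emph{Farey interval} is an interval $[a,b]$ with rational endpoints such that $0<b-a<\pi$ and $v_a,v_b$ is a basis of $\Z^2$.

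Let $I$ be an interval with more than one point, and suppose that any endpoint belonging to $I$ is rational. Call $I$ \emph{short} if $I\subset(a,a+\pi)$ for some rational $a$, and \emph{long} otherwise. A long interval either contains a closed interval of length $\pi$ with rational endpoints or is an increasing union of Farey intervals.

The maximal Farey subintervals of a short interval are its \emph{tiles}. They have disjoint interiors and form a locally finite cover of $I$. Their endpoints, the \emph{vertices}, form a minimal path in the Farey graph. Consecutive vertices satisfy
$$v_{i-1}+v_{i+1}=n_iv_i,\qquad n_i\geq2.$$
The two tiles at $v_i$ belong to the same \emph{block} if $n_i=2$. A \emph{decoration} of $I$ is a sign on each tile if $I$ is short, and a single sign if $I$ is long.

A layer or tight solid torus is \emph{reduced} if each boundary torus is convex with two dividing curves. The \emph{rotating layer} of sign $\epsilon$ over $[a,b]$ is the reduced layer in $(T^2\times\R,\epsilon\alpha_0)$ between convex perturbations of $\{\theta=a\}$ and $\{\theta=b\}$. Over a Farey interval it is a \emph{basic slice}. For solid tori we give the meridian the angle $0$, and call $q\in(0,\pi)$ \emph{longitudinal} if $[0,q]$ is a Farey interval.

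The next theorem collects results of Giroux \cite{Gi2} and Honda \cite[Theorems 2.2 and 2.3, Sections 4 and 5]{Ho1}, restated in terms of isomorphisms. We do not use the uniqueness of factorizations claimed in \cite{Ho1} and corrected in \cite{Ho2}.

\begin{thm}\label{thm:GH}
\begin{enumerate}
\item Each layer has a nonnegative twisting, which is additive under cutting along convex tori. It determines an interval $[a,b]$, up to translation by $\pi\Z$, whose endpoints give the boundary slopes. The layer is called \emph{nonrotative} if $a=b$ and \emph{rotative} otherwise.
\item A nonrotative layer is isomorphic to an invariant one over an annulus, whose dividing set consists of arcs, at least two of which cross the annulus. Every such set of arcs occurs, and it is determined by the layer up to diffeomorphisms fixing the labels.
\item A rotative layer or a tight solid torus with convex boundary is the union of a reduced piece and one nonrotative layer at each boundary component. A reduced layer can be cut into reduced layers at any finite set of rational angles in $(a,b)$.
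\item Over a short interval $[a,b]$, stacking basic slices according to a decoration always gives a reduced layer, and every reduced layer arises this way. Two decorations give isomorphic layers if and only if they differ by a permutation within each block.
\item The two rotating layers are the only universally tight reduced layers over $[a,b]$. Cutting them into reduced layers gives rotating layers of the same sign, and rotating layers of one sign stack to a rotating layer. Over a long interval there are no other reduced layers.
\item A reduced solid torus has a boundary angle $b\in(0,\pi)$. If $b$ is longitudinal, it is the standard neighborhood of a Legendrian knot. Otherwise, let $q$ be the largest longitudinal angle below $b$. Attaching a reduced layer over $[q,b]$ to the standard neighborhood of angle $q$ gives a bijection of isomorphism classes. Standard neighborhoods of consecutive longitudinal angles differ by a basic slice, which may have either sign.
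\end{enumerate}
\end{thm}

We need three further results.

\begin{enumerate}
\item[(S1)] Consider a standard neighborhood over $[0,q]$, with meridian $v_0$. Replace it by a reduced solid torus with the same boundary whose meridian is a positive combination of $v_0$ and $v_q$. This is a negative contact surgery, and it can be achieved by a sequence of Legendrian surgeries \cite{DGS}.
\item[(S2)] Legendrian surgery on a closed tight contact $3$-manifold gives a tight one \cite{Wa}.
\item[(S3)] Let $\Sg$ be closed and let $\Sg\times\R$ be tight and $\R$-invariant, with dividing set $\Gamma$. A Legendrian curve isotopic to a simple closed curve $d\subset\Sg$ has twisting at most $-\frac12 i(d,\Gamma)$ relative to the surface framing, where $i$ is geometric intersection number \cite[Proposition 4.17]{Gi3}.
\end{enumerate}

\section{Line systems and marked regions}\label{sec:inv}

Let $\xi$ be tight on $T^2\times[0,\infty)$ or $T^2\times\R$. Any two convex tori lie in a common layer. By Theorem~\ref{thm:GH}(1), each convex torus therefore has an angle, well defined up to adding a common multiple of $\pi$. Let $I(\xi)$ be the smallest interval containing these angles. We fix one representative in each class of intervals modulo $\pi\Z$. When finite, the endpoints of $I(\xi)$ at the ends record Tripp's slopes at infinity, and they belong to $I(\xi)$ when those slopes are attained.

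A \emph{line system} on a surface is a nonempty, properly embedded $1$-manifold without circles, with alternating signs on its regions. On a compact, half-open or open annulus, we also require some component to run from one side to the other. Two line systems are \emph{equivalent} if they are related by a diffeomorphism that preserves orientation, signs and sides and fixes the boundary labels. Components of a line system on a closed disk are called \emph{chords}.

\subsection{Nonrotative structures}

\begin{prop}\label{prop:nonrot}
Tight contact structures on $T^2\times[0,\infty)$ or $T^2\times\R$ with $I(\xi)=\{a\}$ correspond, up to proper isotopy, to equivalence classes of line systems on $S^1\times[0,\infty)$ or $S^1\times\R$.
\end{prop}

\begin{proof}
Cut the manifold into layers. By Theorem~\ref{thm:GH}(2) and gluing, $\xi$ is isomorphic to an invariant structure whose dividing set $\Lambda$ is the union of the dividing sets of the layers. It has no circles. Every compact essential subannulus is crossed by an arc of $\Lambda$, and only finitely many components meet a given circle. So some component runs from one side to the other.

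Merging consecutive layers does not change $\Lambda$, by the uniqueness in Theorem~\ref{thm:GH}(2). From any two decompositions we can choose subfamilies of tori that alternate and so form a third decomposition. Hence $\Lambda$ is an invariant of $\xi$.

Every line system occurs, by (I1) and Theorem~\ref{thm:GH}(2). Invariant structures with equivalent line systems are isomorphic by (I2) and Lemma~\ref{lem:gray}.
\end{proof}

\subsection{Compact rotative pieces}

Let $P$ be a reduced solid torus or a reduced rotative layer, with boundary angle $b$ at the top and, for a layer, $a$ at the bottom. We let the circle act in the direction $-v_b$ at the top and $v_a$ at the bottom. With these choices, $\alpha_0$ is positive on the orbits just inside each boundary.

Let $N$ be a nonrotative layer attached to $P$ along one boundary torus. Fill in the inner boundary of its base annulus with a disk containing one arc. We obtain a line system $\Delta$ on a disk, with a distinguished chord $\ell$. The pair determines $N$, and we write $N=N(\Delta,\ell)$.

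A \emph{cap} is an invariant layer whose dividing set joins two adjacent inner labels and carries all other labels across. Capping the ends of two different chords of $\Delta$ creates no circle. Repeating this turns $N$ into a product. Therefore $P\cup N$ embeds in $P$ with a collar attached, and \emph{$P\cup N$ is tight}.

Say that $P$ is \emph{pure of sign $\epsilon$} at a boundary torus if the block there has constant sign $\epsilon$, or if $P$ is a rotating layer of sign $\epsilon$ over a long interval. For a solid torus we use the blocks of $[q,b]$. A standard neighborhood has no tiles and is not pure.

\begin{lemma}\label{lem:slide}
Let $S$ be a basic slice of sign $\epsilon$, and let $\ell$ and $\ell'$ border the same region $R$ of $\Delta$, of sign $\epsilon$. Then $S\cup N(\Delta,\ell)\cong S\cup N(\Delta,\ell')$, fixing all labels. If $P$ is a standard neighborhood, then $P\cup N(\Delta,\ell)$ is the invariant solid torus with dividing set $\Delta$, for every $\ell$.
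\end{lemma}

\begin{proof}
Suppose that $N$ is attached at the top; the other case is symmetric. In the model $\epsilon\alpha_0$, take the upper boundary of $S$ to be the graph of an invariant function close to $b$, which crosses the value $b$ twice on the base circle. Fix $\theta_0\in(a,b)$. The part of $S$ above $\{\theta=\theta_0\}$ is invariant over an annulus. Its dividing set is one arc with both ends on the outer boundary, and the inner boundary lies in the region of sign $\epsilon$.

After attaching $N(\Delta,\ell)$, we have an invariant structure with dividing set $\Delta$ over a disk with a hole in $R$. The same description holds for $\ell'$, with the same form near the hole. Since $R$ is connected, the two pictures are diffeomorphic relative to the labels and to a neighborhood of the hole. Now apply (I2).

A standard neighborhood is the invariant solid torus with one chord. This gives the last statement.
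\end{proof}

The following converse is the main step in the classification.

\begin{prop}\label{prop:compact}
Suppose that a tight solid torus or rotative layer $K$ has two factorizations as in Theorem~\ref{thm:GH}(3), with reduced pieces $P$ and $P'$. At a boundary torus $T$ of $K$, let the nonrotative layers be $N(\Delta,\ell)$ and $N(\Delta',\ell')$.
\begin{enumerate}
\item $P\cong P'$ and $\Delta=\Delta'$.
\item If $P$ is pure of sign $\epsilon$ on the side of $T$, then $\ell$ and $\ell'$ border the same region of sign $\epsilon$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose that there are at least two chords. Then $\Delta'$ has an outermost chord $\kappa\neq\ell'$. Cap its endpoints. In the second factorization we see a dividing circle that bounds a disk, so the result is overtwisted by (I3). If these endpoints belonged to different chords of $\Delta$, the first factorization would show that the result is tight. Hence $\kappa$ is also a chord of $\Delta$.

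Now instead cap one endpoint of $\kappa$ with its other neighbor. This removes $\kappa$ from both diagrams, and by induction $\Delta=\Delta'$. Continue at each boundary component until only products remain. The capped manifold is then isomorphic to both $P$ and $P'$.

(2) Let $R$ and $R'$ be the regions of sign $\epsilon$ bordering $\ell$ and $\ell'$, and suppose that $R\neq R'$. We will build a manifold which one factorization shows to be tight and the other shows to be overtwisted. By symmetry, assume that $T$ is the top. If $K$ is a layer, cap its bottom as in (1) until both lower layers are products.

\emph{Step 1: replacing $P$ by an invariant piece.} If $P$ is a layer over a long interval, it is rotating and already lies in an invariant manifold. We return to this case in Step 2.

If $P$ is a layer over a short interval with vertices $w_0,\dots,w_m$, fill its bottom with a standard neighborhood of meridian $w_{-1}=2w_0-w_1$. The extended path still has all $n_i\geq2$, so it is minimal. By Theorem~\ref{thm:GH}(6), the result is a tight solid torus, and it is still pure of sign $\epsilon$.

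We may thus assume that $P$ is a solid torus with meridian $w_{-1}$ and vertices $w_0,\dots,w_m$. Let $w_j,\dots,w_m$ be the last block, where $0\leq j<m$, and put $\mu=2w_j-w_{j+1}$. Then
$$w_{j-1}=\mu+(n_j-2)w_j.$$
If $j>0$, then $n_j\geq3$. The relations $w_{i-1}=n_iw_i-w_{i+1}$ then show inductively that $w_{j-1},\dots,w_{-1}$ are positive combinations of $\mu$ and $w_j$. So in all cases the meridian $w_{-1}$ is either $\mu$ or such a combination.

Let $P_0$ be the union of the last block with a standard neighborhood of meridian $\mu$ and dividing slope $w_j$. By (S1), $P$ is obtained from $P_0$ by Legendrian surgeries. Since the block has constant sign, $P_0$ has the following model. Take the part of $(T^2\times\R,\epsilon\alpha_0)$ between the angle of $\mu$ and the invariant graph used in Lemma~\ref{lem:slide}, and collapse the circles of direction $\mu$ at the bottom. This model is invariant under the circle action in the direction $-w_m$. The quotient is a disk with one chord and one cone point. The cone point lies in the region of sign $\epsilon$ and has order $|\det(\mu,w_m)|=m-j+1\geq2$.

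\emph{Step 2: the test manifold.} Take two copies $D_1,D_2$ of the disk with diagram $\Delta$. Join the two copies of $R$ by a band attached along one boundary arc of each, and cap their remaining boundary arcs. They now form a disk region $\widehat R$ bounded by one dividing circle. Extend the picture to a sphere, and then add a handle, away from $D_1\cup D_2$, to every region other than $\widehat R$. Take an invariant contact structure over the resulting surface. Replace each $D_i\times S^1$ by a copy of $K$, matching labels and fibers, and call the result $Y$.

Use the second factorization of $K$. It is invariant outside $P'$, which sits over a small disk centered on $\ell'$. The chord $\ell'$ does not border $R$, because it borders only one region of sign $\epsilon$. Hence the invariant part of $Y$ lies over a surface that contains all of $\widehat R$, as well as other dividing curves. By (I3), $Y$ is overtwisted.

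Now use the first factorization. If $P$ is a solid torus, replace both copies of $P$ by $P_0$. This gives a closed manifold with an invariant contact structure, over an orbifold with two cone points in $\widehat R$. Every other region has positive genus, so no dividing circle bounds a disk with at most one cone point. By (I3), this manifold is tight. By (S2), so is $Y$.

If $P$ is a long rotating layer, then $Y$ embeds in an invariant manifold over the surface with two punctures in $\widehat R$. The only new dividing curves encircle the punctures, so again $Y$ is tight by (I3). In both cases we have a contradiction.
\end{proof}

As a check, consider solid tori with $2n$ dividing curves whose last block has $m\geq1$ tiles. Let $u$ be the number of sign choices for the other blocks, up to permutation within blocks, and let $C_n$ be the Catalan number. Each diagram has $n+1$ regions, so Lemma~\ref{lem:slide} and Proposition~\ref{prop:compact} give $uC_n\big((m-1)+(n+1)\big)$ structures. This is the formula of \cite{LZ}.

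\section{Classification on $T^2\times[0,\infty)$ and $T^2\times\R$}\label{sec:toric}

Let $X$ be $T^2\times\R$, or $T^2\times[0,\infty)$ with a fixed convex boundary. Let $I$ be an interval as in Section~\ref{sec:back}. If $X$ has boundary, we require $I$ to contain its lower endpoint and this endpoint to give the boundary slope.

A \emph{shuffle} of a decoration divides the tiles into finite sets of consecutive tiles, each contained in a block, and permutes the signs within each set. A decoration is \emph{pure of sign $\epsilon$} at an endpoint $e\in I$ if the block at $e$ has constant sign $\epsilon$, or if $I$ is long and has sign $\epsilon$. A \emph{datum} over $I$ consists of:
\begin{enumerate}
\item a decoration $\sigma$;
\item for each endpoint $e\in I$, a line system $\Lambda_e$, which lies on $\R^2$ if $e$ corresponds to an end, and on a closed disk with the given labels if $e$ corresponds to $\partial X$;
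\item a marked region of $\Lambda_e$ of sign $\epsilon$, whenever $\sigma$ is pure of sign $\epsilon$ at $e$.
\end{enumerate}
Data are \emph{equivalent} if they are related by shuffles and by equivalences of line systems that preserve the marked regions. For $I=\R$ we also identify the two signs, since translation by $\pi$ exchanges them.

Shuffle classes are easy to describe. Read the signs of a block as the steps of a monotone path in $\Z^2$, and consider the smallest product of intervals containing the path. A shuffle does not change this product. Conversely, if two paths have the same product, then a third monotone path passes through cofinal sets of vertices of both, so they are related by two shuffles. For a block with a first or last tile, the invariant is therefore the pair of numbers of positive and negative signs, as in \cite{Tr}. A block without either occurs only for $I=(a,a+\pi)$. There the invariant is the product of intervals up to translation by $(1,-1)$.

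\begin{thm}\label{thm:toric}
The proper isotopy classes of tight contact structures on $X$ with $I(\xi)=I$ correspond bijectively to
\begin{enumerate}
\item equivalence classes of line systems on the annulus $X/S^1$, if $I$ is a rational point;
\item equivalence classes of data over $I$, if $I$ has more than one point.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is Proposition~\ref{prop:nonrot}. We prove (2).

\emph{Models.} Given a decoration $\sigma$, let $P(\sigma)$ be the locally finite union of the corresponding basic slices, or of rotating layers of the given sign if $I$ is long. It has a boundary torus for each endpoint $e\in I$. Choose a component $\ell_e$ of $\Lambda_e$, bordering the marked region if there is one. Remove a small disk centered on $\ell_e$, and attach the invariant structure over the remaining annulus to $P(\sigma)$. Each compact subset of the result lies in a reduced layer with nonrotative layers attached. Hence the model is tight, and its interval is $I$.

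\emph{Every structure is a model.} Call an exhaustion of $X$ by rotative layers $K_1\subset K_2\subset\cdots$ \emph{adapted} if it has the following properties.
\begin{itemize}
\item Each $K_i$ contains $\partial X$.
\item On a side where $I$ contains its endpoint, $\partial K_i$ has that angle.
\item On any other side, the tori $\partial K_i$ have two dividing curves and strictly monotone angles.
\item If $I$ is short, the boundary angles are vertices. If $I$ is long, the interval of $K_i$ is long or Farey.
\end{itemize}
Adapted exhaustions exist by Theorem~\ref{thm:GH}(3).

Factor $K_1$ into a reduced layer $P_1$ and two nonrotative layers. On a side of the first kind, the nonrotative layer and all later layers form a nonrotative piece with two inner labels. Proposition~\ref{prop:nonrot}, or Theorem~\ref{thm:GH}(2) at $\partial X$, describes it by a pair $(\Lambda_e,\ell_e)$. On a side of the second kind, the nonrotative layer is a product, and we add the later layers to $P_1$. By Theorem~\ref{thm:GH}(4) and (5), the resulting union is some $P(\sigma)$. So $\xi$ is isomorphic to a model. Marking the region of the appropriate sign next to $\ell_e$ gives a datum.

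\emph{The datum is an invariant.} Fix an adapted exhaustion. By Proposition~\ref{prop:compact}, $K_1$ determines its decoration up to a shuffle, its two diagrams, and its marked regions. If $\sigma$ is pure at $e$, then so is $P_1$, and the marked region of $\Lambda_e$ is the one containing the marked region of $K_1$. Each later layer determines its decoration up to a shuffle, or its diagram. Thus the class of the datum depends only on the exhaustion.

Adding layers to a factorization of $K_1$ gives a factorization of $K_i$. Hence passing to a subsequence does not change this class. Any two adapted exhaustions have subsequences that interleave to form an adapted exhaustion. So the class depends only on $\xi$.

\emph{The datum determines the structure.} A shuffle changes $P(\sigma)$ within compact layers with disjoint interiors, and it preserves the isomorphism class of each of them. It remains to show that the choice of $\ell_e$ does not matter.

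Suppose that $\ell$ and $\ell'$ border a common region $R$ of sign $\epsilon$. Suppose also that $\epsilon$ occurs in the block at $e$, or is the sign of the long interval $I$. Then we can split off a basic slice of sign $\epsilon$ from $P(\sigma)$ at $e$. Choose a disk, with boundary transverse to $\Lambda_e$, that contains an arc in $R$ from $\ell$ to $\ell'$. Lemma~\ref{lem:slide} for this disk shows that the models for $\ell$ and $\ell'$ are isomorphic.

This settles the pure case. Otherwise both signs occur in the block, so we may move across any region. A path between two components of $\Lambda_e$ crosses only finitely many regions, so all choices of $\ell_e$ give isomorphic models.
\end{proof}

\begin{cor}\label{cor:q1}
A tight toric end has infinite division number at infinity if and only if $I(\xi)$ contains its upper endpoint and the line system there has infinitely many components. Two such ends are properly isotopic if and only if they have the same interval and equivalent data, or equivalent line systems when the interval is a point.
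\end{cor}

\begin{proof}
If the endpoint is not attained, there are tori with two dividing curves arbitrarily far out. Otherwise, every convex torus far out belongs to a decomposition into nonrotative layers, and so corresponds to a circle transverse to the line system. The least number of intersections of such circles is unbounded, as they go to infinity, exactly when there are infinitely many components. The second statement is Theorem~\ref{thm:toric}.
\end{proof}

\begin{cor}\label{cor:q2}
Suppose that a tight $T^2\times\R$ contains no essential convex torus with two dividing curves. Then any two essential convex tori with the least number of dividing curves give isomorphic factorizations.
\end{cor}

\begin{proof}
The structure is nonrotative by Theorem~\ref{thm:GH}(3). Each torus corresponds to an essential circle in the annulus, transverse to the line system. A minimal circle meets each line that joins the two ends exactly once, and meets no other line. In each strip between consecutive such lines, exactly one region borders both, and it is simply connected. So the minimal circle is unique up to equivalence of the line system.
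\end{proof}

\section{Classification on $S^1\times\R^2$}\label{sec:solid}

For a tight $S^1\times\R^2$, the interval spanned by the angles of concentric convex solid tori is $I(\xi)=(0,r)$ with $0<r\leq\pi$, or $(0,r]$ with $r<\pi$ rational. If $r<\pi$, let $q$ be the largest longitudinal angle in $I(\xi)$.

\begin{thm}\label{thm:solid}
The proper isotopy classes of tight contact structures on $S^1\times\R^2$ with $I(\xi)=I$ are as follows.
\begin{enumerate}
\item If $I=(0,q]$, they correspond to equivalence classes of line systems on $\R^2$.
\item If $q<r<\pi$, they correspond to equivalence classes of data over $I\cap[q,\pi)$, with no line system at $q$.
\item If $r=\pi$, there are exactly three.
\end{enumerate}
\end{thm}

\begin{proof}
For (1) and (2), repeat the proof of Theorem~\ref{thm:toric} with exhaustions by concentric solid tori. The models now begin with the standard neighborhood of angle $q$, and we use Theorem~\ref{thm:GH}(6) for the reduced pieces. Proposition~\ref{prop:compact} includes solid tori. In case (1), the last part of Lemma~\ref{lem:slide} shows that the model is the invariant structure with the given line system, independently of $\ell$.

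For (3), the manifold is exhausted by standard neighborhoods with consecutive longitudinal angles. It is therefore described by an infinite sequence of signs in one block, and every sequence occurs. Interleaving two exhaustions shows that the set of signs occurring infinitely often is an invariant. Changing finitely many signs does not change the structure, since standard neighborhoods are unique. After such a change, two sequences with the same invariant have the same numbers of each sign, so they are related by shuffles. The three classes correspond to $\{+\}$, $\{-\}$ and $\{+,-\}$.
\end{proof}

Case (3) corrects the count for the meridional slope in Theorems~1.1 and~5.1 of the preprint version of \cite{Tr}. The reduction to toric ends used there needs a largest longitudinal angle.

We will need the behavior of line systems under inclusions. Call $U$ \emph{vertical} if it is an open solid torus as in Theorem~\ref{thm:solid}(1), or a nonrotative $T^2\times\R$. Write $\Lambda(U)$ for its set of lines.

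\begin{lemma}\label{lem:functor}
Let $U\subset U'$ be vertical with the same angle, and suppose that concentric solid tori, or essential layers, of $U$ are concentric, or essential, in $U'$. Then the inclusion induces maps on lines and on regions, compatible with composition. If three lines border a region and have distinct images, then their images border the image region in the same cyclic order.
\end{lemma}

\begin{proof}
The concentric convex solid tori $W\subset U$ of angle $q$ form a directed set. Each has a canonical diagram $\Delta(W)$, by Proposition~\ref{prop:compact}. If $W\subset\operatorname{int}W'$, the diagram of the layer between them embeds $\Delta(W)$ in $\Delta(W')$, compatibly with composition. The lines and regions of $U$ are the direct limits of the chords and regions of the $\Delta(W)$. This defines the maps.

Three lines bordering a region are joined by a tripod in that region, which determines their cyclic order. The tripod lies in some $\Delta(W)$, and this diagram embeds in the line system of $U'$. For $T^2\times\R$, use layers in place of solid tori.
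\end{proof}

\section{Proof of Theorem~\ref{thm:complex}}

We first encode a linear order so that it survives finitely many cuts. Write $\mathbf n$ for the order with $n$ elements, and put
$$B(\CL)=\Q+\mathbf3+\sum_{i\in\CL}(\Q+\mathbf2+\Q)+\mathbf4+\Q,\qquad \CL^*=B(\CL)+B(\CL)+\cdots.$$
We identify the underlying set of $\CL^*$ with $\{1,2,\dots\}$ independently of $\CL$. Then $\CL^*$ depends continuously on $\CL$.

\begin{lemma}\label{lem:order}
If $B(\CL)$ is isomorphic to a convex subset of $(\CL')^*$ or of its reverse, then $\CL\cong\CL'$.
\end{lemma}

\begin{proof}
The maximal finite convex subsets with more than one element are the displayed copies of $\mathbf2$, $\mathbf3$ and $\mathbf4$. The isomorphism preserves them. In $(\CL')^*$, there is no $\mathbf2$ between a $\mathbf4$ and the next $\mathbf3$, which excludes reversal. The copies of $\mathbf2$ between a $\mathbf3$ and the next $\mathbf4$ are ordered as $\CL'$.
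\end{proof}

\subsection{Construction of the contact structures}

Identify $M$ with a compact core, with convex boundary, of the given tight $V$. Let $\Sg$ be a boundary component of nonzero genus, with dividing set $\Gamma_0$. Choose an invariant neighborhood $\Sg\times\R$, with coordinate $z$ increasing outward. No component of $\Gamma_0$ is contractible.

After folding along a nonisolating curve, we may assume that some region of $\Sg\setminus\Gamma_0$ is an annulus. Let $c$ be its core. By flexibility, $c$ has a neighborhood $A=[-2,2]\times S^1$ over which the contact form is $\pm(dz+x\,dt)$. Thus $A\times\R$ is $S^1$-invariant over the strip $[-2,2]\times\R$, with dividing set $\{x=0\}$. If $\Sg$ is a torus, we make all of $\Sg\times\R$ invariant under this circle action.

Suppose instead that $\Sg$ has genus at least two. Let $R_\pm$ be the first regions of $\Sg\setminus\Gamma_0$ on either side of $c$ that are not annuli. Choose an essential nonisolating curve $c_\pm\subset R_\pm$ that is not parallel to $c$. We can take a nonseparating curve if $R_\pm$ has genus, and a suitable boundary-parallel curve otherwise. If $R_+=R_-$, take $c_+=c_-$. Arrange that the form is also $\pm(dz+x\,dt)$ near $c_\pm$.

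Fix a smooth function $h_0\colon[-1,2]\to(-1,1)$ that vanishes on $[0,1]$. Off this interval we require $h_0'<0$ and $|h_0(z)|<\operatorname{dist}(z,[0,1])$. Choose an embedded arc across the strip with these properties:
\begin{itemize}
\item it agrees with $\{z=-2\}$ for $|x|\geq3/2$;
\item it meets the box $(-1,1)\times(-1,2)$ in the graph $x=h_0(z)$, and $\{x<h_0(z)\}$ lies on its lower side;
\item it meets $\{x=0\}$ only in $\{0\}\times[0,1]$.
\end{itemize}

Given $\CL$, let $z_n$ be the sum of $2^{-m}$ over all $m$ preceding $n$ in $\CL^*$. The \emph{gaps} $J_n=(z_n,z_n+2^{-n})$ are disjoint and ordered as $\CL^*$, and their union is dense in $[0,1]$. Fix a smooth $\rho\colon\R\to[0,1]$ that is positive exactly on $(0,1)$ and has one critical point there. Put
$$h(z)=h_0(z)+\sum_{n\geq1}2^{-n^2-1}\rho\big(2^n(z-z_n)\big).$$
This function is smooth and depends continuously on $\CL$. Replace $h_0$ by $h$ in the box to obtain an arc $\gamma$, and let $\Omega$ be the open region below it. The line $\{x=0\}$ meets $\Omega$ in a ray and the gaps.

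Let $M_\CL$ be obtained from $M$ by moving $\Sg$ to the surface that equals $\{z=-2\}$ outside $A$ and $\gamma\times S^1$ over $A$. Choose diffeomorphisms $M\to M_\CL$ that depend continuously on $h$ and are the identity outside the collar. Let $\xi_\CL$ be the pulled back contact structure. It is tight.

For small $\delta>0$, push $\gamma$ into $\Omega$ to obtain disjoint arcs $\gamma_\delta$. They are given by $x=h(z)-\delta$ in the box and by $z=-2-\delta$ for $|x|\geq3/2$, and they meet $\{x=0\}$ only in the box. We use only regular values $\delta$ of $h$. Then $\gamma_\delta$ crosses the ray once, crosses $j(\delta)$ gaps twice each, and misses the other gaps. Here $j(\delta)$ is finite and tends to infinity as $\delta\to0$.

The corresponding closed surface $\Sg_\delta$ is convex, as in (I2). Its dividing set is $\Gamma_0$ together with $2j(\delta)$ curves parallel to $c$. Let $E_\delta$ be the open collar of the end beyond $\Sg_\delta$, and let $G_\delta$ be the open band between $\gamma_\delta$ and $\gamma$. The lines of $G_\delta$ are the uncut gaps and finitely many lines that cross the band.

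\begin{lemma}\label{lem:same}
If $\CL\cong\CL'$, then $\xi_\CL|_V$ and $\xi_{\CL'}|_V$ are properly isotopic.
\end{lemma}

\begin{proof}
The isomorphism gives an increasing bijection between the two unions of gaps, affine on each gap. It extends to a homeomorphism $\psi$ of $\R$ that is the identity outside $[0,1]$. For $x\geq0$, put $\psi_x=\psi$. For $x<0$, let $\psi_x$ be the convolution of $\psi$ with an even mollifier supported in $[x,-x]$, interpolated linearly to the identity so that $\psi_x=\mathrm{id}$ for $x\leq-1/2$.

Near a point $(0,z)$ with $z$ in a gap, we have $\psi_x=\psi$. Hence $(x,z)\mapsto(x,\psi_x(z))$ is a smooth embedding of $\Omega$. By our bound on $h_0$, it fixes the part of $\gamma$ in the box with $z\notin[0,1]$. Rescale the horizontal segments over each gap, away from $x=0$. We get a diffeomorphism $\Omega\to\Omega'$ that preserves the signed dividing set and is the identity outside the box.

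It induces a diffeomorphism of the open manifolds that is the identity outside the collar, and so is isotopic to their given identification. By (I2), the pullback of $\xi_{\CL'}$ is joined to $\xi_\CL$ by a path that is constant outside the box and keeps every $\Sg_\delta$ convex. Apply Lemma~\ref{lem:gray}.
\end{proof}

\subsection{The lines of the end}

Call an essential simple closed curve $d$ in an end \emph{bounded} if there is a constant $C$ with the following property: every collar of the end contains a Legendrian curve, isotopic in that collar to $d$, with twisting at least $-C$ relative to the surface framing.

\begin{lemma}\label{lem:curve}
In the end at $\Sg$, the curve $d$ is bounded if and only if $i(d,c)=0$. In every other end, all curves are bounded.
\end{lemma}

\begin{proof}
If $i(d,c)=0$, then $d$ can be drawn on $\Sg_\delta$ with a fixed nonzero number of intersections with the dividing set. Legendrian realization shows that it is bounded. The same argument applies in the other ends.

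Now consider the region between $\Sg_\delta$ and $\Sg_{\delta'}$, where $\delta'<\delta$. In the band between $\gamma_\delta$ and $\gamma_{\delta'}$, no dividing arc has both ends on $\gamma_\delta$. So we can attach caps along $\gamma_{\delta'}$, by (I1), until only crossing arcs remain. By the interpolation in (I2), the enlarged region is isomorphic to a thin collar of $\Sg_\delta$. Thus every compact subset of $E_\delta$ embeds in an invariant neighborhood of $\Sg_\delta$. By (S3), the twisting of $d$ in $E_\delta$ is at most $-j(\delta)\,i(d,c)$. If $i(d,c)>0$, this tends to $-\infty$.
\end{proof}

If $\Sg$ is a torus, put $U_\delta=E_\delta$. Otherwise, let $\widetilde\Sg$ be the annular cover of $\Sg$ corresponding to $c$, and let $U_\delta\subset\widetilde\Sg\times\R$ be the preimage of $E_\delta$. This is an open solid torus, and it is tight by (I3). In both cases, $U_\delta$ contains a copy of $G_\delta\times S^1$.

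\begin{lemma}\label{lem:lines}
The manifold $U_\delta$ is vertical, with the slope of the fibers of $G_\delta\times S^1$. The lines of $G_\delta$ give distinct lines of $U_\delta$, and $U_\delta$ has only finitely many other lines.
\end{lemma}

\begin{proof}
If $\Sg$ is a torus, then $U_\delta$ is invariant and the statement can be read from its dividing set. Assume that the genus is at least two.

\emph{Step 1: the angle and injectivity.} Let $U$ be either $U_\delta$ or its part between two of the surfaces $\Sg_{\delta'}$, and let $G$ be the corresponding open band. A compact subset $Q\subset U$ lies over a compact annulus in $\widetilde\Sg$ that contains the closed lift of $A$. The lifted dividing set in this annulus consists of circles parallel to $c$ and of boundary-parallel arcs.

On each side, cap off the arcs so that they form one essential circle. By (I1), we can then extend to an $\R$-invariant structure over a torus whose dividing curves are all parallel to $c$. By (I2) and Moser's method, this structure is $\R$-equivariantly isotopic, relative to $A\times\R$, to one that is also $S^1$-invariant. Pass to the infinite cyclic cover in which $c$ remains closed. We find that $Q$ embeds in the invariant solid torus over
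$$G^+=G\cup\{|x|>3/2\}\subset\R^2,$$
by an embedding that is the identity on $Q\cap(G\times S^1)$. The dividing set of $G^+$ consists of the lines of $G$ and vertical lines in $\{|x|>2\}$.

So each large concentric solid torus in $U$ lies between two invariant solid tori with the same angle, and it has that angle too. Moreover, the lines of $G$ are distinct in $G^+$, so they are distinct in $U$.

\emph{Step 2: the number of other lines.} Let $k$ be the number of components of $\Gamma_0$ parallel to $c$. Suppose that $U_\delta$ has $k+1$ lines that do not come from $G_\delta$, and represent them in a concentric solid torus $W_0$. Choose $\delta>\delta_1>\delta_2>0$ such that $W_0$ lies between the lifts of $\Sg_{\delta_1}$ and $\Sg_{\delta_2}$. Let $N$ be the number of dividing arcs between $\gamma_{\delta_1}$ and $\gamma_{\delta_2}$. Enlarge $W_0$, within this slab, to contain an invariant solid torus with one chord on each of these arcs.

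The two surfaces $\Sg_{\delta_i}$ together have $2(N+k-1)$ dividing curves parallel to $c$. On each surface, choose an arc from $c_-$ to $c_+$ that crosses these curves once each and meets no other dividing curve. Use the same arc outside $A$. Realize both arcs as Legendrian by isotopies in thin neighborhoods of the surfaces, keeping $c_\pm$ fixed.

Lift the arcs so that they cross the core of $\widetilde\Sg$. The lifts of $c_\pm$ at their endpoints are lines that go to the two ends of $\widetilde\Sg$. Extend both arcs far along these lines, smoothing the corners. Near each of these lines the form is $\pm(dz+x\,dt)$ with $t\in\R$. There we join the two Legendrian arcs by one whose front has small slope and a single cusp.

The result is a Legendrian unknot $L$. Each crossing of a dividing curve contributes $-\frac12$ to its Thurston--Bennequin invariant, and so does each of the two cusps. Hence
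$$tb(L)=-(N+k).$$
If the cusps are far enough out, $L$ is a meridian on the boundary of a concentric solid torus $W\supset W_0$. We can take $W$ inside a slightly larger slab with the same $N$ arcs.

Make $\partial W$ convex relative to $L$. It then has at most $2(N+k)$ dividing curves, so $\Delta(W)$ has at most $N+k$ chords. By Step 1 for the larger slab, the $N$ arcs give $N$ distinct chords. The $k+1$ chosen lines give $k+1$ more, which is a contradiction.
\end{proof}

An incidence-preserving map of trees that is injective on edges is injective. Applied to the dual trees, this shows that distinct regions of $G_\delta$ give distinct regions of $U_\delta$. For a torus this is clear directly. We record three consequences.

\begin{enumerate}
\item[(a)] All but finitely many lines of $U_\delta$ are uncut gaps. An inclusion $U_{\delta'}\subset U_\delta$ sends each gap that is uncut in $G_{\delta'}$ to itself.
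\item[(b)] All sufficiently late copies of $B(\CL)$ in $\CL^*$ consist of uncut gaps bordering one region. All but finitely many of them are intervals in the cyclic order around that region.
\item[(c)] An infinite interval in the cyclic order around a region, if it consists only of uncut gaps, is a convex subset of $\CL^*$ with the given order or its reverse.
\end{enumerate}

For (b) and (c), note that a region of $G_\delta$ in $\{x>0\}$ borders at most two lines. A region in $\{x<0\}$ borders a convex set of gaps, in order, and one or two crossing lines. Passing to $U_\delta$ inserts only finitely many lines into these cyclic orders.

\subsection{Recovering the order}

By Lemma~\ref{lem:same}, statement (1) of Theorem~\ref{thm:complex} implies (2), and (2) clearly implies (3). Suppose that there is a contactomorphism from $\xi_\CL|_V$ to $\xi_{\CL'}|_V$. By Lemma~\ref{lem:curve}, it preserves the end at $\Sg$. It also preserves the unoriented isotopy class of $c$, since a simple closed curve is determined by the set of curves disjoint from it. We will not use signs, so it does not matter whether it preserves coorientations.

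Identify the two manifolds by this map, and choose nested collars
$$E_1\supset E_1'\supset E_2\supset E_2',$$
taken alternately from the families $E_\delta$ for $\CL$ and for $\CL'$. Their boundary surfaces are incompressible in the largest collar, and hence parallel. By Lemma~\ref{lem:lines}, the corresponding manifolds $U_1\supset U_1'\supset U_2\supset U_2'$ are vertical. They have the same angle, because alternate terms do. Lemma~\ref{lem:functor} gives maps
$$\Lambda(U_2')\xrightarrow{\ g\ }\Lambda(U_2)\xrightarrow{\ f\ }\Lambda(U_1')\xrightarrow{\ p\ }\Lambda(U_1).$$

By (a), the maps $pf$ and $fg$ are the identity on all but finitely many lines, once these lines are identified with gaps. In particular, $f$ has cofinite image. It follows that all but finitely many copies $B$ of $B(\CL)$ in $\CL^*$ have these properties:
\begin{itemize}
\item $B$ is an interval around a region, both in $U_2$ and in $U_1$;
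\item $f$ is injective on $B$, and $p^{-1}(B)=f(B)$;
\item $f(B)$ consists of uncut gaps of $U_1'$.
\end{itemize}
The last property holds because the sets $f(B)$ are disjoint and only finitely many lines are not uncut gaps.

Fix such a $B$. By Lemma~\ref{lem:functor}, the lines $f(B)$ border a region $R'$ of $U_1'$, in the same cyclic order as $B$. Suppose that $e_1<e_2$ in $B$ and that a line $\ell$ bordering $R'$ lies between $f(e_1)$ and $f(e_2)$. Apply Lemma~\ref{lem:functor} to $p$. Either $p(\ell)$ is $e_1$ or $e_2$, or it lies between them around the region of $U_1$ bordered by $B$. In both cases $p(\ell)\in B$, so $\ell\in f(B)$.

Thus $f(B)$ is an interval around $R'$. By (c), it is a convex subset of $(\CL')^*$, possibly reversed. Lemma~\ref{lem:order} gives $\CL\cong\CL'$.

Finally, perform one fixed Lutz twist in the interior of $M$, away from the collar. The arguments above take place in the ends, so they apply unchanged to the resulting overtwisted family. This completes the proof of Theorem~\ref{thm:complex}. \qed

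\end{document}
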